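\documentclass[12pt,letterpaper]{article}

\usepackage{amssymb,amsmath,geometry,setspace,natbib}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}

\newcommand{\bA}{{\mathbf A}}
\newcommand{\bB}{{\mathbf B}}
\newcommand{\bC}{{\mathbf C}}
\newcommand{\bG}{{\mathbf G}}
\newcommand{\bM}{{\mathbf M}}
\newcommand{\bW}{{\mathbf W}}
\newcommand{\bmean}{{\mathbf m}}
\newcommand{\bp}{{\mathbf p}}
\newcommand{\bq}{{\mathbf q}}
\newcommand{\br}{{\mathbf r}}
\newcommand{\bs}{{\mathbf s}}
\newcommand{\bt}{{\mathbf t}}
\newcommand{\bw}{{\mathbf w}}
\newcommand{\bx}{{\mathbf x}}
\newcommand{\by}{{\mathbf y}}
\newcommand{\bz}{{\mathbf z}}
\newcommand{\xop}{\bx^*}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\trans}{\mathsf{T}}
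\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Robust Intervention in Networks\\ without a Minimax Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A decision maker (DM) allocates resources in a network whose links have known means and variances, while an adversarial Nature picks their correlations. Jeong, Lim, and Shin showed that this game satisfies duality, that both players have unique solutions, and that the worst-case covariance matrix of the links toward each agent has rank one. We give a short, elementary proof of all these statements at once. Nature's best response is constant on each open orthant, so near the optimal intervention the DM's worst-case loss is a single quadratic function, and a strict saddle point follows. The proof uses no minimax theorem, no matrix calculus, and no convexity of the uncertainty set. When some agents receive a zero allocation, one further calculation yields an explicit saddle point.
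\end{abstract}

\textbf{Keywords:} adversarial Nature; network uncertainty; rank-1 covariance; saddle point

\onehalfspacing

\section{Introduction}\label{sec:introduction}

An authority that hands out vaccines or liquidity seldom controls where they end up. Recipients pass resources to one another, and the authority may be able to estimate each of these flows without knowing how they move together. \citet{JLS}, henceforth JLS, model this situation as a zero-sum game. A decision maker (DM) chooses an allocation, and Nature chooses the correlations among the links of the network. Their main result, stated in their Theorems 1 and 2, says that the order of moves does not affect the value of the game, that each player has exactly one optimal choice, and that Nature makes the links toward each agent perfectly correlated, with signs dictated by the allocation.

In this paper, we give a simpler proof of that result (Theorem~\ref{thm:main}). JLS obtain duality from the non-compact minimax theorem of \citet{Ha}. They then prove that Nature's dual objective is concave by differentiating a matrix inverse twice, derive a first-order condition on the uncertainty set, and connect the two players' problems through three claims about Nash equilibria. Nature's best response is computed last. Their middle steps could be replaced by general facts about saddle points, but that route still rests on a minimax theorem, such as that of \citet{Sion}.

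We compute Nature's best response first, and find that the rest of the machinery is then unnecessary. The best response depends only on the signs of the allocation. A small deviation from an optimal allocation without zero entries therefore provokes no reaction from Nature, so that allocation is a local minimizer of the loss against one fixed covariance matrix. This loss is a positive definite quadratic, so the local minimizer is its unique global minimizer. The two choices are thus strict best responses to each other, which gives duality, uniqueness, and the rank-1 formula together. The only tools are the bound $|\mathrm{correlation}|\le 1$, the existence of a minimum of a continuous coercive function, and the vanishing of a gradient at a local minimum.

JLS assume throughout that the optimal allocation has no zero entry, but their argument for duality does not use this assumption. So that nothing is lost, Section~\ref{sec:extensions} also proves duality without it, again with no minimax theorem, and exhibits an optimal choice for Nature (Proposition~\ref{prp:zero}). The same section notes that Theorem~\ref{thm:main} survives on non-convex uncertainty sets. All proofs are in Appendix~\ref{sec:proofs}.

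\subsection{Related Literature}

Our argument draws on three lines of work: network interventions, worst-case correlation, and robust optimization.

\medskip

\noindent\textbf{Intervention in networks.} \citet{GGG} study how a planner should target incentives in a given network. \citet{CDCF} let an adversary choose the covariance of shocks subject to a bound on a weighted sum of variances. The closest work is JLS, to whom the model and the conclusions of Theorem~\ref{thm:main} are due. Their proof of the rank-1 property contains the entrywise bound with which we begin, and they use the dependence of Nature's choice on signs to propose a search over orthants. Our contribution is to derive duality and uniqueness from that dependence.\footnote{JLS also describe the no-zero-entry assumption in terms of subgradients. They prove that description in an Online Appendix, which we have not seen and do not use.}

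\medskip

\noindent\textbf{Worst-case correlation.} The largest variance of a linear combination of variables with given variances is well known. Lemma 1 of \citet{CPM} states it together with a rank-1 maximizer, and Step 1 of our proof repeats that calculation while keeping track of equality. That ambiguity about correlations can make zero positions optimal is familiar from portfolio choice \citep[e.g.,][]{PWZ}.

\medskip

\noindent\textbf{Robust optimization.} The principle that a unique inner maximizer turns a minimax solution of a convex problem into a saddle point is classical. It is usually derived from the differentiation theorem of \citet{Danskin}. We can do without that theorem because here the maximizer is locally constant. Rewriting a robust least-squares problem as a penalized one follows \citet{EL} and \citet{XCM}, and the coordinatewise conditions behind Proposition~\ref{prp:zero} are those familiar from the lasso \citep{OPT}.

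\section{Model}\label{sec:model}

\noindent\textbf{Notation.} Vectors are columns, $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ are Euclidean, and $\bx\otimes\by=\bx\by^\trans$. We write $|\bx|$ for the vector with entries $|x_j|$. A \textit{sign vector} is an element of $\{-1,+1\}^n$. The indices $i,j,k$ run over the set of agents $N=\{1,\dots,n\}$.

\medskip

\noindent\textbf{Network and intervention.} We use the model of JLS. An allocation $\bx\in\R^n$ produces the outcome $\bG\bx$, where the influence network $\bG$ is a random $n\times n$ matrix. The link $\bG_{ij}$ from agent $j$ to agent $i$ has known mean $m_{ij}$ and known standard deviation $v_{ij}>0$. Given a target $\bz$, a reference allocation $\bx^0$, and a symmetric positive semi-definite cost matrix $\bC$, the DM's loss is
\begin{equation}\label{eqn:loss}
\tfrac12\Big(\E\big[\|\bG\bx-\bz\|^2\big]+\|\bC^{1/2}(\bx-\bx^0)\|^2\Big).
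\end{equation}
The DM picks $\bx$ to minimize this loss. Nature picks the covariances of the links to maximize it.

\section{Analysis}\label{sec:analysis}

\subsection{Decomposition and Assumptions}

\noindent\textbf{Decomposition.} Let $\bmean_i=(m_{i1},\dots,m_{in})^\trans$, and let $\bB_i$ be the covariance matrix of the $i$th row of $\bG$. The $i$th entry of $\bG\bx-\bz$ has mean $\langle\bmean_i,\bx\rangle-z_i$ and variance $\langle\bx,\bB_i\bx\rangle$. Hence the loss \eqref{eqn:loss} equals
\begin{equation}\label{eqn:f}
f(\bx,\bB)=\tfrac12\langle\bx,(\bA+\bB)\bx\rangle-\langle\varphi,\bx\rangle+\kappa,
\qquad \bB=\sum_i\bB_i,
\end{equation}
where
\[
\bM=\sum_i\bmean_i\otimes\bmean_i,\qquad \bA=\bM+\bC,\qquad \varphi=\bC\bx^0+\sum_i z_i\bmean_i,
\]
and $\kappa=\frac12(\|\bz\|^2+\|\bC^{1/2}\bx^0\|^2)$. In the notation of JLS, $\varphi=\psi^0+\psi$.

\medskip

\noindent\textbf{Uncertainty set.} Let $\cB_i$ consist of the symmetric positive semi-definite matrices with diagonal $(v_{i1}^2,\dots,v_{in}^2)$, and let $\cB=\{\sum_i\bB_i : \bB_i\in\cB_i\}$. The DM's primal problem and Nature's dual problem are
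\begin{align}
&\min_{\bx\in\R^n}\ \max_{\bB\in\cB}\ f(\bx,\bB),\tag{PP}\label{eqn:PP}\\
&\max_{\bB\in\cB}\ \min_{\bx\in\R^n}\ f(\bx,\bB).\tag{DP}\label{eqn:DP}
\end{align}
For a sign vector $\bs$, define
\begin{equation}\label{eqn:sign}
\bq_i(\bs)=(s_1v_{i1},\dots,s_nv_{in})^\trans,\qquad
\bB_i(\bs)=\bq_i(\bs)\otimes\bq_i(\bs),\qquad
\bB(\bs)=\sum_i\bB_i(\bs).
\end{equation}
As the outer product of a nonzero vector with itself, $\bB_i(\bs)$ is positive semi-definite and has rank one. Its $(j,k)$ entry is $s_js_kv_{ij}v_{ik}$, so $\bB_i(\bs)\in\cB_i$.

\medskip

\noindent\textbf{Assumptions.} JLS impose two standing conditions.
\begin{itemize}
\item[(i)] \textbf{\textsf{Property A.}} The matrix $\bM$ is nonsingular.
\item[(ii)] \textbf{\textsf{Property B.}} A solution $\xop$ of \eqref{eqn:PP} has only nonzero entries.
\end{itemize}
We use \textsf{Property A} only to ensure that $\bA$ is positive definite. Then so is $\bA+\bB$ for every $\bB\in\cB$, and the quadratic $f(\cdot,\bB)$ has a unique minimizer, the solution of $(\bA+\bB)\bx=\varphi$. Neither existence nor uniqueness of a solution of \eqref{eqn:PP} needs to be assumed; both are proved below.

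\subsection{Characterization of the Saddle Point}

The following statement combines Theorems 1 and 2 of JLS with their observation on symmetric networks.

\begin{theorem}[Duality, Uniqueness, and the Rank-1 Worst Case]\label{thm:main}
Suppose that \textsf{Properties A} and \textsf{B} hold. Let $\bs$ be the vector of signs of $\xop$, and put $\bq_i=\bq_i(\bs)$, $\bB_i^*=\bq_i\otimes\bq_i$, and $\bB^*=\sum_i\bB_i^*$.
\begin{itemize}
\item[(a)] Problems \eqref{eqn:PP} and \eqref{eqn:DP} have the same value.
\item[(b)] The only solution of \eqref{eqn:PP} is $\xop$, the only solution of \eqref{eqn:DP} is $\bB^*$, and
\[
(\bM+\bB^*+\bC)\,\xop=\varphi,\qquad\text{that is,}\qquad
\xop=\Big(\bM+\sum_i\bq_i\otimes\bq_i+\bC\Big)^{-1}\varphi.
\]
\item[(c)] If $\bB^*=\sum_i\bB_i$ with $\bB_i\in\cB_i$, then $\bB_i=\bB_i^*$ for all $i$. Thus each agent's worst-case covariance matrix is unique and has rank one.
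\item[(d)] If $m_{ij}=m_{ji}$ and $v_{ij}=v_{ji}$ for all $i,j$, then (a)--(c) remain true when Nature is confined to symmetric networks.
\end{itemize}
\end{theorem}

With $\sigma_i^2=\sum_jv_{ij}^2=\|\bq_i\|^2$ and $\bw_i=\bq_i/\|\bq_i\|$, we have $\bB_i^*=\sigma_i^2(\bw_i\otimes\bw_i)$, which is the form used by JLS.

To see the idea, take two agents, let the mean network be the identity, and set $\bC=\mathbf 0$ and $v_{ij}=1$. Nature picks a correlation $\rho_i\in[-1,1]$ between the two links toward agent $i$, and the loss is
\begin{equation}\label{eqn:example}
\tfrac32(x_1^2+x_2^2)+(\rho_1+\rho_2)\,x_1x_2-\langle\bz,\bx\rangle+\kappa.
\end{equation}
Throughout the open positive quadrant, Nature's only best response is $\rho_1=\rho_2=1$. For $\bz=(5,5)^\trans$, the DM's only best response to these correlations is $(1,1)^\trans$, which lies in that quadrant. Each player loses by deviating alone, so both problems are solved. The proof shows that \textsf{Property B} always leads to this situation.

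\section{Extensions}\label{sec:extensions}

\subsection{Robust Intervention with Zero Allocations}

If $x_j^*=0$, the allocation does not tell Nature which sign to attach to agent $j$. Nature then uses a fractional sign, chosen so that the DM has no reason to move $x_j$ in either direction. For $\bt\in[-1,1]^n$, extend \eqref{eqn:sign} by setting $\bq_i(\bt)=(t_1v_{i1},\dots,t_nv_{in})^\trans$ and
\begin{equation}\label{eqn:fractional}
\bB_i(\bt)=\bq_i(\bt)\otimes\bq_i(\bt)+\diag\big((1-t_j^2)\,v_{ij}^2\big)_{j\in N},
\qquad \bB(\bt)=\sum_i\bB_i(\bt).
\end{equation}
Both terms of $\bB_i(\bt)$ are positive semi-definite, and their $j$th diagonal entries add up to $v_{ij}^2$. Hence $\bB_i(\bt)\in\cB_i$. Let $\bW$ be the symmetric matrix with entries $\bW_{jk}=\sum_iv_{ij}v_{ik}>0$.

\begin{proposition}[Duality without \textsf{Property B}]\label{prp:zero}
Suppose that \textsf{Property A} holds. Then \eqref{eqn:PP} has a unique solution $\xop$, problems \eqref{eqn:PP} and \eqref{eqn:DP} have the same value, and $\bB\in\cB$ solves \eqref{eqn:DP} if and only if $(\bM+\bB+\bC)\xop=\varphi$. One such matrix is $\bB(\bt)$, where $\bt=\mathbf 0$ if $\xop=\mathbf 0$, and otherwise
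\begin{equation}\label{eqn:t}
t_j=\frac{(\varphi-\bA\xop)_j}{(\bW|\xop|)_j}\in[-1,1].
\end{equation}
\end{proposition}

Part (c) of Theorem~\ref{thm:main} can fail in this generality. In example \eqref{eqn:example}, let $\bz=(3,1)^\trans$. The allocation $(1,0)^\trans$ and any correlations with $\rho_1+\rho_2=1$ are best responses to each other, so $\xop=(1,0)^\trans$. By Proposition~\ref{prp:zero}, Nature's optimal choices are exactly those with $\rho_1+\rho_2=1$. There is a continuum of them, and none gives both agents a rank-1 matrix.

\subsection{Non-Convex Uncertainty Sets}

The proof of Theorem~\ref{thm:main} applies word for word if Nature is confined to any set of profiles $(\bB_1,\dots,\bB_n)\in\prod_i\cB_i$ that contains $(\bB_1(\bs),\dots,\bB_n(\bs))$ for every sign vector $\bs$. The set need not be convex or closed. For instance, Nature may be limited to the finitely many profiles of rank-1 matrices. The usual minimax theorems do not cover that game, and without \textsf{Property B} its duality can fail. Indeed, in the preceding example the restriction leaves the primal value unchanged but removes every optimal choice of Nature, since it forces $\rho_1+\rho_2\in\{-2,0,2\}$.

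\section{Conclusion}\label{sec:conclusion}

The duality, uniqueness, and rank-1 results of JLS all follow from one feature of their model: Nature's best response is unique and constant on each open orthant. Once this is noticed, the DM's first-order condition produces a strict saddle point. On the boundary of an orthant, fractional signs produce a saddle point as well, although Nature may then have many optimal choices. We have not treated the separate results of JLS on network expansion and higher-order interactions.

\singlespacing

\begin{thebibliography}{99}

\bibitem[Cianfanelli et~al.(2026)]{CDCF}
Cianfanelli, L., Damonte, L., Como, G., and Fagnani, F. (2026).
Targeting interventions for volatility reduction in network systems---Part II: Correlated shocks. arXiv:2612.02154.

\bibitem[Cocci and Plagborg-M{\o}ller(2024)]{CPM}
Cocci, M.~D. and Plagborg-M{\o}ller, M. (2024).
Standard errors for calibrated parameters. arXiv:2109.08109, version of June 2024.

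\bibitem[Danskin(1966)]{Danskin}
Danskin, J.~M. (1966).
The theory of max-min, with applications. \textit{SIAM Journal on Applied Mathematics}, 14(4):641--664.

\bibitem[El~Ghaoui and Lebret(1997)]{EL}
El~Ghaoui, L. and Lebret, H. (1997).
Robust solutions to least-squares problems with uncertain data. \textit{SIAM Journal on Matrix Analysis and Applications}, 18(4):1035--1064.

\bibitem[Galeotti et~al.(2020)]{GGG}
Galeotti, A., Golub, B., and Goyal, S. (2020).
Targeting interventions in networks. \textit{Econometrica}, 88(6):2445--2471.

\bibitem[Ha(1981)]{Ha}
Ha, C.-W. (1981).
A noncompact minimax theorem. \textit{Pacific Journal of Mathematics}, 97(1):115--117.

\bibitem[Jeong et~al.(2025)]{JLS}
Jeong, D., Lim, T., and Shin, E. (2025).
Robust intervention in networks. arXiv:2501.00235.

\bibitem[Osborne et~al.(2000)]{OPT}
Osborne, M.~R., Presnell, B., and Turlach, B.~A. (2000).
On the LASSO and its dual. \textit{Journal of Computational and Graphical Statistics}, 9(2):319--337.

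\bibitem[Pham et~al.(2018)]{PWZ}
Pham, H., Wei, X., and Zhou, C. (2018).
Portfolio diversification and model uncertainty: A robust dynamic mean-variance approach. arXiv:1809.01464.

\bibitem[Sion(1958)]{Sion}
Sion, M. (1958).
On general minimax theorems. \textit{Pacific Journal of Mathematics}, 8(1):171--176.

\bibitem[Xu et~al.(2008)]{XCM}
Xu, H., Caramanis, C., and Mannor, S. (2008).
Robust regression and Lasso. arXiv:0811.1790.

\end{thebibliography}

\appendix
\onehalfspacing
\numberwithin{equation}{section}

\section{Proofs}\label{sec:proofs}

\subsection*{Proof of Theorem~\ref{thm:main}}

\begin{proof}
\textit{Step 1: Nature's best response.} Fix $\bx$ and a sign vector $\bs$ with $s_jx_j=|x_j|$ for all $j$. For any $\bB=\sum_i\bB_i$ with $\bB_i\in\cB_i$,
\begin{equation}\label{eqn:gap}
f(\bx,\bB(\bs))-f(\bx,\bB)=\frac12\sum_{i,j,k}\Big(v_{ij}v_{ik}\,|x_jx_k|-(\bB_i)_{jk}\,x_jx_k\Big).
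\end{equation}
The $2\times2$ principal minors of $\bB_i$ are nonnegative, so $|(\bB_i)_{jk}|\le v_{ij}v_{ik}$ and every summand is nonnegative. If $\bx$ has no zero entry, a summand vanishes only when $(\bB_i)_{jk}=s_js_kv_{ij}v_{ik}$. In that case the sum is positive unless $\bB_i=\bB_i(\bs)$ for all $i$.

In particular, for every $\bx$ the worst-case loss $F(\bx)=\max_{\bB\in\cB}f(\bx,\bB)$ is
\begin{equation}\label{eqn:F}
F(\bx)=f(\bx,\bB(\bs))=\tfrac12\langle\bx,\bA\bx\rangle+\tfrac12\sum_i\Big(\sum_jv_{ij}|x_j|\Big)^2-\langle\varphi,\bx\rangle+\kappa.
\end{equation}
This function is continuous, and it tends to infinity with $\|\bx\|$ because $\bA$ is positive definite. So \eqref{eqn:PP} has a solution.

\medskip

\noindent\textit{Step 2: The DM's best response.} Let $\xop$ be a solution with no zero entry, let $\bs$ be its vector of signs, and let $\bB^*=\bB(\bs)$. All points near $\xop$ have the same signs, so $F=f(\cdot,\bB^*)$ near $\xop$. Hence $\xop$ is a local minimizer of $f(\cdot,\bB^*)$, and the gradient vanishes there: $(\bA+\bB^*)\xop=\varphi$. As $\bA+\bB^*$ is positive definite, $\xop$ is the unique global minimizer of $f(\cdot,\bB^*)$.

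\medskip

\noindent\textit{Step 3: Comparison.} By Steps 1 and 2, for all $\bB\ne\bB^*$ in $\cB$ and all $\bx\ne\xop$,
\[
\min_{\by}f(\by,\bB)\ \le\ f(\xop,\bB)\ <\ f(\xop,\bB^*)\ <\ f(\bx,\bB^*)\ \le\ F(\bx),
\]
and the middle term equals both $\min_{\by}f(\by,\bB^*)$ and $F(\xop)$. This proves (a) and (b). Part (c) is the equality case of \eqref{eqn:gap} at $\bx=\xop$ and $\bB=\bB^*$.

For (d), let $X$ be a random variable with mean zero and variance one. For any sign vector $\bs$, the network $\bG_{ij}=m_{ij}+s_is_jv_{ij}X$ is symmetric, has the prescribed means, and has row covariance matrices $\bB_i(\bs)$. These are the only choices that Steps 1--3 require to be available to Nature.
\end{proof}

\subsection*{Proof of Proposition~\ref{prp:zero}}

\begin{proof}
Step 1 above does not use \textsf{Property B}, so $F$ has a minimizer $\xop$. The second term of \eqref{eqn:F} equals $\frac12\langle|\bx|,\bW|\bx|\rangle$. Put $\br=\varphi-\bA\xop$ and $\bp=\bW|\xop|$. If we change $x_j^*$ by $h$, then $|x_j^*|$ changes by $d=|x_j^*+h|-|x_j^*|$, and $F$ changes by
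\[
p_jd-r_jh+\tfrac12\big(\bA_{jj}h^2+\bW_{jj}d^2\big)\ \ge\ 0.
\]
Let $h\to0$ from both sides. If $x_j^*\ne0$, then $d=\sgn(x_j^*)h$ for small $h$, so $r_j=\sgn(x_j^*)p_j$. If $x_j^*=0$, then $d=|h|$, so $|r_j|\le p_j$. All entries of $\bp$ are positive if $\xop\neq\mathbf 0$, and $\bp=\br=\mathbf 0$ if $\xop=\mathbf 0$. In either case the vector $\bt$ in the statement satisfies
\[
|t_j|\le1,\qquad t_jx_j^*=|x_j^*|,\qquad r_j=t_jp_j\qquad\text{for all }j.
\]

Since $t_j^2=1$ whenever $x_j^*\ne0$, the diagonal term in \eqref{eqn:fractional} annihilates $\xop$. Therefore
\[
(\bB(\bt)\xop)_j=\sum_it_jv_{ij}\sum_kv_{ik}|x_k^*|=t_jp_j=r_j.
\]
It follows that $(\bA+\bB(\bt))\xop=\varphi$, so $\xop$ is the unique minimizer of $f(\cdot,\bB(\bt))$. It also follows that $\langle\xop,\bB(\bt)\xop\rangle=\langle|\xop|,\bW|\xop|\rangle$, so $f(\xop,\bB(\bt))=F(\xop)$. Thus, for all $\bB\in\cB$ and all $\bx\ne\xop$,
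\[
\min_{\by}f(\by,\bB)\ \le\ f(\xop,\bB)\ \le\ F(\xop)=\min_{\by}f(\by,\bB(\bt))\ <\ f(\bx,\bB(\bt))\ \le\ F(\bx).
\]
Hence $\xop$ is the only solution of \eqref{eqn:PP}, the matrix $\bB(\bt)$ solves \eqref{eqn:DP}, and the two values agree.

Finally, $\bB$ solves \eqref{eqn:DP} exactly when the first two inequalities in this chain are equalities. The first is an equality if and only if $(\bA+\bB)\xop=\varphi$. That equation gives $\bB\xop=\bB(\bt)\xop$, which makes the second an equality too.
\end{proof}

\end{document}
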